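\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\Hd}{\mathscr{H}^{\dagger}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{A short computation of the integral Picard groups of low-degree Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14C22, 14H10}
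\maketitle

\begin{abstract}
We give a short proof of the theorem of Canning--Larson describing the integral Picard groups of the Hurwitz stacks of degree $4$ and $5$. Two generators come from the Casnati--Ekedahl structure theorem, Mumford's relation $\lambda_2=13\lambda$, and an inequality for splitting types. The relations between them are determined in all genera at once, using pencils with base points.
\end{abstract}

\section{Introduction}

A point of the Hurwitz stack $\Hp_{k,g}$ is a degree $k$ map from a smooth connected genus $g$ curve to $\pp^1$, taken modulo $\PGL_2$, with arbitrary ramification. For $k\geq4$ and $g\geq3$, the Picard rank conjecture amounts to the statement that $\Pic(\Hp_{k,g})$ has rank $2$. It was proved by Deopurkar--Patel for $k\leq5$ \cite{DP}, by Mullane for $k\geq g$ \cite{Mu}, and by Landesman--Levy for $g$ large relative to $k$ \cite{LL}. A recent preprint of Wen \cite{W} builds on these works to treat the remaining cases.

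With \emph{integral} coefficients, degree $2$ is due to Arsie--Vistoli \cite{AV}, degree $3$ to Bolognesi--Vistoli \cite{BV}, and degrees $4$ and $5$ to Canning--Larson \cite{CL}. We give a simpler proof of the last result. The ground field is algebraically closed, of characteristic $0$ or greater than $5$.

\begin{thm}[Canning--Larson]\label{main}
Let $g\geq2$.
\begin{enumerate}
\item $\Pic(\Hp_{4,g})$ is $\zz\oplus\zz/10\zz$ if $g=2$, and $\zz\oplus\zz$ if $g\geq3$.
\item $\Pic(\Hp_{5,g})$ is $\zz\oplus\zz/10\zz$ if $g=2$, and $\zz\oplus\zz$ if $g\geq3$.
\end{enumerate}
\end{thm}

We keep the starting point of \cite{BV,CL1,CL}: a large open part of the Hurwitz stack is open in a vector bundle over a stack of bundles on $\pp^1$. From there, the proof in \cite{CL} needs three substantial inputs, and we replace each of them.
\begin{itemize}
\item The divisors outside this open part are found in \cite{CL} from the classification in \cite{DP}, which rests on the geometry of Severi varieties. We find them by comparing the terms of a codimension formula (Lemmas \ref{four} and \ref{five}).
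\item One generator is eliminated in \cite{CL} by the principal parts calculations of \cite{CL2}. We eliminate it in one line with Mumford's relation.
\item The lower bound in \cite{CL} comes from the test curves of \cite{DP}, and in genus $2$ also from the Picard group of the trigonal stack. We use one argument for both degrees and all genera (Proposition \ref{lower}).
\end{itemize}
We also fix the target $\pp^1$ when looking for generators. This removes the parity conditions that come with $\pp^1$-fibrations.

Several ingredients have precedents. The inequalities \eqref{ineq4} and \eqref{ineq5} and the codimension formula are known \cite[Section 5]{CL1}, and we reprove them. The inequalities \eqref{ineq5} go back to Bhargava \cite[Lemma 10]{Bh}, and we state them in the form given by Frengley--Vemulapalli \cite{FV}. Mumford's relation appears in the rational computation of syzygy divisors in \cite{DP2}. Spaces of pencils are used to study Picard groups of Hurwitz spaces in \cite{Mo,W} and in the genus $2$ case of \cite{CL}.

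Section \ref{hur} introduces the stacks and proves the lower bound. Section \ref{bun} produces two generators and reduces the theorem to a statement about splitting types. We verify that statement in degree $4$ in Section \ref{tet} and in degree $5$ in Section \ref{pent}.

\section{Hurwitz stacks}\label{hur}

Fix $k\in\{4,5\}$ and $g\geq2$, and put $d=g+k-1$. Let $\Hd$ be the stack of degree $k$, genus $g$ covers of a fixed $\pp^1$, so that $\Hp:=\Hp_{k,g}=[\Hd/\PGL_2]$. In any family of covers, $\alpha$ denotes the cover, and $f$ and $\pi$ denote the projections of its source and target to the base. On smooth quotient stacks we identify $\Pic$ with the integral Chow group $A^1$, and we use excision and homotopy invariance \cite{EG}.

Put $\lambda=c_1(f_*\omega_f)$ and $\lambda_2=c_1(f_*\omega_f^{\otimes2})$. Mumford's relation \cite[Theorem 5.10]{Mum} states that
\begin{equation}\label{mumford}
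\lambda_2=13\lambda\quad\text{in }\Pic(\M_g).
\end{equation}

\subsection{Pencils}
Let $\G\to\M_g$ be the universal variety of pencils of degree $k$. It is proper and representable over $\M_g$, and $\Hp\subset\G$ is the open substack of pencils without base points. The following lemma is standard; see \cite[Chapter XXI]{ACG}.

\begin{lem}\label{smooth}
The stack $\G$ is smooth of dimension $2d-3$, and $\G\smallsetminus\Hp$ has exactly one divisorial component $Z$. In particular, $\Hd$ is smooth of dimension $2d$.
\end{lem}
\begin{proof}
Curves $C$ with a degree $k$ line bundle $L$ and two independent sections $s_0,s_1$ form a $\PGL_2$-torsor over $\G$. Their deformations are governed by the complex
\[\Sigma_L\to L\oplus L,\qquad D\mapsto(Ds_0,Ds_1),\]
where $\Sigma_L$ is the rank $2$ bundle of differential operators of order at most $1$ on $L$. The determinant of this map is the Wronskian in $H^0(L^{\otimes2}\otimes\omega_C)$, which is nonzero because $s_0/s_1$ is separable. So the map is injective and its cokernel has length $2d$. Hence there are no obstructions, and the tangent space has dimension $2d$.

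A pencil with $j$ base points consists of a cover of degree $k-j$ and an effective divisor of degree $j$. By the same dimension count in degree $k-j$, such pencils have codimension $j$. For $j=1$ they form an irreducible family, because $\Hp_{k-1,g}$ is irreducible \cite{Fu}.
\end{proof}

\begin{lem}\label{inj}
The pullback $\Pic(\Hp)\to\Pic(\Hd)$ is injective.
\end{lem}
\begin{proof}
The stack $\Hd$ is reduced, and every unit on $\PGL_2$ is constant. So any trivialization of a pulled back line bundle is $\PGL_2$-invariant, and it descends.
\end{proof}

\subsection{Test curves}

\begin{prop}\label{lower}
\leavevmode
\begin{enumerate}
\item The group $\Pic(\Hp)/\langle\lambda\rangle$ is infinite.
\item The order of $\lambda$ in $\Pic(\Hp)$ is $10$ if $g=2$, and infinite if $g\geq3$.
\end{enumerate}
\end{prop}
\begin{proof}
\'Etale locally on $\G$, the universal pencil is a line bundle $L$ with a rank $2$ bundle of sections $S\subset f_*L$. The line bundle $N=L^{\otimes2}\otimes f^*\det S^\vee$ is unchanged when $L$ is twisted by a line bundle from the base, so it is defined on the whole universal curve. Put
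\[\xi=f_*\big(c_1(\omega_f)c_1(N)\big),\qquad\zeta=f_*\big(c_1(N)^2\big)\qquad\text{in }\Pic(\G).\]
Over $\Hp$ we have $N=\alpha^*T_\pi$. Thus $\zeta|_{\Hp}=k\,\pi_*(c_1(T_\pi)^2)$ is pulled back from $\Pic(\mathrm{B}\PGL_2)=0$. Since $\Pic(\Hp)=\Pic(\G)/\langle Z\rangle$ by Lemma \ref{smooth}, the class $\zeta$ is a multiple of $Z$.

Fix a hyperelliptic curve $C$ of genus $g$ and a point $q\in C$. For $j=1,2$, let $B_j\to\G$ be the complete curve of pencils
\[g^1_2+(k-2-j)q+jp,\qquad p\in C.\]
In this family $S$ is trivial and $L=\mathrm{pr}_1^*L_0\otimes\O(j\Delta)$ on $C\times C$, where $\deg L_0=k-j$ and $\Delta$ is the diagonal. From $\Delta^2=2-2g$ we get
\[\lambda\cdot B_j=0,\qquad\xi\cdot B_j=4j(g-1),\qquad\zeta\cdot B_j=8j(k-jg).\]
The last number is nonzero for at least one $j$. So $\zeta$ is a nonzero multiple of $Z$, and $Z\cdot B_j\neq0$ for that $j$.

(1) Intersection with $2(k-2g)B_1-(k-g)B_2$ kills $\lambda$ and $\zeta$, hence also $Z$, and it sends $\xi$ to $-8g(g-1)$. It therefore defines a nonzero homomorphism $\Pic(\Hp)/\langle\lambda\rangle\to\zz$.

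(2) If $m\lambda=0$ on $\Hp$, then $m\lambda=cZ$ on $\G$ for some integer $c$. Intersecting with the $B_j$ gives $c=0$. So it suffices to find the order of $\lambda$ on $\G$.

Let $g=2$. Then $\Sym^2f_*\omega_f\cong f_*\omega_f^{\otimes2}$, so $\lambda_2=3\lambda$, and $10\lambda=0$ by \eqref{mumford}. Conversely, for $n=5,6$ consider the curve $y^2=x^n+1$ with the automorphism $(x,y)\mapsto(\rho x,y)$, where $\rho$ is a primitive $n$th root of unity. This automorphism fixes $q=(0,1)$, so it preserves the pencil $g^1_2+(k-2)q$. It multiplies $(dx/y)\wedge(x\,dx/y)$ by $\rho^3$, which has order $5$ for $n=5$ and order $2$ for $n=6$. Hence the order of $\lambda$ is divisible by $10$.

Let $g\geq3$. It suffices to find a nonisotrivial family of smooth genus $g$ curves of gonality at most $4$ over a complete curve. Indeed, such a family lifts to $\G$ after a finite base change, because $\G\to\M_g$ is proper. Moreover, $\lambda$ has positive degree on it, because $\lambda$ is ample on the Satake compactification.

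For $g=3$, take any complete curve in $\M_3$; these exist because the boundary in the Satake compactification has codimension $2$ \cite{Oo}. For $g\geq4$, we use the construction of Gonz\'alez-D\'iez--Harvey \cite{GH}. Choose a genus $2$ curve $Y$ with a nonconstant map $u$ to an elliptic curve, and distinct points $t_1=0,t_2,\dots,t_{2g-6}$ of the elliptic curve. The equations $u(y_i)-u(y_1)=t_i$ define a complete curve in $Y^{2g-6}$ that misses all diagonals. Over a finite cover of one of its components, there is a family of double covers of $Y$ branched at the $y_i$. These curves have genus $g$ and gonality at most $4$. The family is not isotrivial, since a fixed curve has only finitely many degree $2$ maps to $Y$.
\end{proof}

\section{Stacks of vector bundles on $\pp^1$}\label{bun}

For a cover $\alpha\colon C\to\pp^1$, let $E=(\alpha_*\O_C/\O)^\vee$. This bundle has rank $k-1$ and degree $d$, and $\alpha_*\omega_\alpha=\O\oplus E$. We use the structure theorem of Casnati--Ekedahl \cite[Theorems 2.1 and 4.4]{CE} and Casnati \cite[Theorem 3.8]{C}. For its formulation over an arbitrary base, see \cite[Section 3]{CL1} or \cite[Section 3]{LVW}.

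\begin{thm}[Casnati--Ekedahl, Casnati]\label{CE}
The curve $C$ embeds in $\operatorname{Proj}\Sym^\bullet E$ with $\O_C(1)=\omega_\alpha$. It is cut out by the bundle of quadrics $F$ in the exact sequence
\begin{equation}\label{Fseq}
0\to F\to\Sym^2E\to\alpha_*\omega_\alpha^{\otimes2}\to0.
\end{equation}
There are a natural isomorphism $\phi\colon\det F\to(\det E)^{\otimes(k-3)}$ and a natural section $\eta$ of
\[V=\begin{cases}F^\vee\otimes\Sym^2E&\text{if $k=4$, where $F$ has rank $2$,}\\
\wedge^2F\otimes E\otimes\det E^\vee&\text{if $k=5$, where $F$ has rank $5$.}\end{cases}\]
The map $F\to\Sym^2E$ is $\eta$ if $k=4$, and is given by the $4\times4$ Pfaffians of $\eta$ if $k=5$. This construction works in families, and it identifies $\Hd$ with an open substack of the stack of all quadruples $(E,F,\phi,\eta)$ on $\pp^1$.
\end{thm}

We use the same letters for the universal bundles. Let $\Hp'\subset\Hd$ be the open substack where $H^1(\pp^1,V)=0$.

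\subsection{Two generators}
For a family $W$ of vector bundles on $\pp^1$, put $\delta(W)=c_1(\det R\pi_*W)$. Restriction to a fixed point $\infty\in\pp^1$ gives
\begin{equation}\label{twist}
\delta(W(n))-\delta(W(n-1))=c_1(W|_\infty).
\end{equation}
Put $a=c_1(E|_\infty)$, and let $R\subset\Pic(\Hd)$ be the subgroup generated by $a$ and $\lambda$. Since $\alpha_*\omega_f=\O(-2)\oplus E(-2)$, we have $\delta(E(-2))=\lambda$. Hence $\delta(E(n))=\lambda+(n+2)a\in R$ for all $n$.

\begin{prop}\label{gen}
The restriction map $R\to\Pic(\Hp')$ is surjective.
\end{prop}
\begin{proof}
Choose $n$ so that $E(n)$ and $F(n)$ are globally generated at every point of $\Hd$. Let $\V_E$ be the stack of bundles $W$ on $\pp^1$, with the rank and degree of $E$, such that $W(n)$ is globally generated. Define $\V_F$ in the same way. As in \cite[Section 4]{BV}, the canonical resolution
\[0\to\pi^*\pi_*\big(W(n-1)\big)\otimes\O(-1)\to\pi^*\pi_*\big(W(n)\big)\to W(n)\to0\]
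presents each of these stacks as the quotient of an open set in a space of matrices by a product of two general linear groups. The two determinant characters are $\delta(W(n-1))$ and $\delta(W(n))$. It follows that $\Pic(\V_E)$ pulls back into $R$. By \eqref{twist}, it also follows that $\Pic(\V_E\times\V_F)$ is generated by $\Pic(\V_E)$, $c_1(F|_\infty)$ and $\delta(F(-4))$.

The triples $(E,F,\phi)$ form a $\mathbb G_m$-torsor over $\V_E\times\V_F$. Over the open substack of this torsor where $H^1(V)=0$, the sections $\eta$ form a vector bundle. By Theorem \ref{CE}, $\Hp'$ is open in that vector bundle. Pullback along each of these maps is surjective on Picard groups, so $\Pic(\V_E\times\V_F)$ surjects onto $\Pic(\Hp')$.

On $\Hd$, the isomorphism $\phi$ gives $c_1(F|_\infty)=(k-3)a\in R$. Finally, twist \eqref{Fseq} by $\O(-4)$. Its last term becomes $\alpha_*\omega_f^{\otimes2}$, so \eqref{mumford} gives
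\[\delta(F(-4))=\delta\big((\Sym^2E)(-4)\big)-13\lambda.\]
The first term on the right is pulled back from $\V_E$. Hence $\delta(F(-4))\in R$.
\end{proof}

\begin{prop}\label{reduce}
Suppose that every component of $\Hd\smallsetminus\Hp'$ either has codimension at least $2$ or is a divisor with class in $R$. Then $\Pic(\Hd)=R$, and Theorem \ref{main} holds for $(k,g)$.
\end{prop}
\begin{proof}
Excision and Proposition \ref{gen} give $\Pic(\Hd)=R$. By Lemma \ref{inj}, $\Pic(\Hp)/\langle\lambda\rangle$ is then a subgroup of the cyclic group $R/\langle\lambda\rangle$. By Proposition \ref{lower}(1), it is isomorphic to $\zz$. Thus $\Pic(\Hp)\cong\zz\oplus\langle\lambda\rangle$, and Proposition \ref{lower}(2) determines the second summand.
\end{proof}

\subsection{Splitting types}
Write $E=(e_1,\dots,e_{k-1})$ for $\bigoplus\O(e_i)$, with the $e_i$ nondecreasing, and likewise $F=(f_1,f_2,\dots)$. We have $e_1\geq1$ because $C$ is connected. Put
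\[e_{ij}=e_j-e_i,\qquad f_{ij}=f_j-f_i,\qquad h(n)=h^1(\O(-n))=\max(n-1,0).\]
Let $M(E,F)\subset\Hd$ be the locus of covers with given splitting types. There are finitely many nonempty such strata, and $\Hd\smallsetminus\Hp'$ is the union of those with $h^1(V)>0$.

\begin{lem}\label{codim}
A nonempty stratum $M(E,F)$ is irreducible, and
\[\codim M(E,F)=\sum_{i<j}h(e_{ij})+\sum_{i<j}h(f_{ij})-h^1(V).\]
\end{lem}
\begin{proof}
By Theorem \ref{CE}, the stratum is the quotient of an open subset of $H^0(V)$ by the automorphism group of $(E,F,\phi)$. This group has dimension $h^0(\End E)+h^0(\End F)-1$. The bundle $V$ has degree $2d$, and its rank is $12=3^2+2^2-1$ or $40=4^2+5^2-1$. Therefore
\[\chi(V)-\chi(\End E)-\chi(\End F)+1=2d=\dim\Hd.\]
So the codimension is $h^1(\End E)+h^1(\End F)-h^1(V)$.
\end{proof}

Let $K$ be the function field of $\pp^1$, and let $\Gamma\subset\pp^{k-2}_K$ be the generic fiber of $\alpha$. Let $x_i$ be the coordinate corresponding to $\O(e_i)$. The scheme $\Gamma$ is the spectrum of a field, and linear forms inject into $H^0(\O_\Gamma(1))$ because $E\subset\alpha_*\omega_\alpha$. Hence:
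\begin{equation}\label{star}
\text{no nonzero linear form over $K$ vanishes at a geometric point of $\Gamma$.}
\end{equation}
The defining quadrics of $\Gamma$ are nonzero by \eqref{Fseq}, so none of them has a linear factor over $K$.

\subsection{A theta divisor}
The next lemma will be used once in each degree.

\begin{lem}\label{theta}
Let $(k,g)$ be $(4,3)$ or $(5,4)$. A prime divisor of $\Hd$ on which $e_1=1$ has class $a-\lambda$.
\end{lem}
\begin{proof}
Here $d=2(k-1)$, so $\chi(E(-3))=0$. The determinant of $R\pi_*E(-3)$ then gives a section $\theta$ of a line bundle of class $-\delta(E(-3))=a-\lambda$. It vanishes exactly where $H^0(E(-3))\neq0$, that is, where $e_1=1$. We show that its zero scheme is irreducible and reduced.

Put $L=\alpha^*\O(1)$. Then $H^0(E(-3))=H^0(\omega_C\otimes L^{-1})$, and this also holds in families. So $\theta$ vanishes if and only if $L=\omega_C(-D)$ with $D$ effective of degree $g-3\leq1$. In that case $H^0(\omega_C\otimes L^{-1})$ is spanned by one section $t$, and $h^0(L)=3$. The data of $C$, $D$ and two sections of $\omega_C(-D)$ vary in an irreducible family. Hence the zero locus is irreducible.

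At a zero of $\theta$, choose a basis $s_0,s_1,s_2$ of $H^0(L)$ such that $s_0,s_1$ define $\alpha$. The sections $s_it$ of $\omega_C$ are independent. By Serre duality, some $v\in H^1(\O_C)$ pairs to zero with $s_0t$ and $s_1t$, but not with $s_2t$. Along the first order deformation of $L$ given by $v$, the sections $s_0$ and $s_1$ extend, while $t$ does not. This is a tangent vector to $\Hd$ along which $d\theta\neq0$.
\end{proof}

\section{Tetragonal}\label{tet}

Let $k=4$. The curve is cut out by two quadrics $q_1,q_2$. The coefficient of $x_ix_j$ in $q_l$ is a form of degree $e_i+e_j-f_l$ on $\pp^1$, and it vanishes if this degree is negative.

\begin{lem}\label{four}
If $M(E,F)$ is nonempty of codimension at most $1$ and $h^1(V)>0$, then $g=3$, $E=(1,2,3)$ and $F=(2,4)$. This stratum has codimension $1$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{ineq4}
f_1\leq2e_1,\qquad f_2\leq2e_2,\qquad f_2\leq e_1+e_3.
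\end{equation}
If the first inequality fails, then $[1:0:0]\in\Gamma$. If the second fails, then $x_3$ divides $q_2$. Both contradict \eqref{star}. If the third fails, then $q_2$ involves only $x_2$ and $x_3$, so $x_2/x_3$ generates a quadratic extension of $K$. Every cover in the stratum then factors through a double cover of $\pp^1$, say of genus $g'$. Such a cover has at most
\[(2g'+2)+(2g+2-4g')\leq2d-2\]
branch points. There are finitely many covers with a given branch set, so the stratum would have codimension at least $2$.

By \eqref{ineq4}, we have $h^1(V)=h(f_2-2e_1)+h(f_2-e_1-e_2)$. As this is positive, $2\leq f_2-2e_1\leq e_{13}$. Again by \eqref{ineq4},
\[h(f_{12})-h(f_2-2e_1)=2e_1-f_1\geq0\qquad\text{and}\qquad f_2-e_1-e_2\leq\min(e_{12},e_{23}).\]
Lemma \ref{codim} now gives
\[\codim M(E,F)\geq h(e_{13})+h\big(\max(e_{12},e_{23})\big)+(2e_1-f_1)\geq1.\]
Equality forces $e_{13}=2$, $e_{12}=e_{23}=1$ and $f_1=2e_1$, and hence $f_2=2e_1+2$. Since $\deg E=\deg F$, we get $3e_1+3=4e_1+2$, so $e_1=1$.
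\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{four}, the only possible component of $\Hd\smallsetminus\Hp'$ of codimension less than $2$ is a divisor in genus $3$ on which $e_1=1$. Its class lies in $R$ by Lemma \ref{theta}. Apply Proposition \ref{reduce}.
\end{proof}

\section{Pentagonal}\label{pent}

Let $k=5$. The section $\eta$ is an alternating $5\times5$ matrix $A$ of linear forms, and $\Gamma$ is the locus where $A$ has rank at most $2$. For $j<l$, the coefficient of $x_i$ in $A_{jl}$ has degree $-w_{ijl}$, where
\[w_{ijl}=d-e_i-f_j-f_l.\]
Thus $h^1(V)=\sum h(w_{ijl})$. The numbers $w_{ijl}$ are nonincreasing in each index.

\subsection{The open $\Hp'$}

\begin{lem}\label{eight}
If $M(E,F)$ is nonempty, then
\begin{equation}\label{ineq5}
w_{ijl}\leq0\qquad\text{whenever }i+j+l\geq8.
\end{equation}
\end{lem}
\begin{proof}
By monotonicity, it suffices to treat the seven triples with sum $8$. If $w_{ijl}>0$, then $x_1,\dots,x_i$ are absent from every $A_{j'l'}$ with $j'<l'$, $j'\leq j$ and $l'\leq l$. We contradict \eqref{star} in each case.

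For $(4,1,3)$, $(3,1,4)$ and $(3,2,3)$, consider the Pfaffian $A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}$. It equals $A_{14}A_{23}$ in the first case, and it is divisible by $x_4$ in the other two.

In the remaining cases, we find a geometric point of $\Gamma$ on the line $x_3=x_4=0$. Note that $A$ has rank at most $2$ wherever its first two rows vanish, and wherever its upper left $4\times4$ block vanishes. For $(1,2,5)$ and $(1,3,4)$, the point $[1:0:0:0]$ therefore lies on $\Gamma$. For $(2,2,4)$, take a zero of $A_{34}$ on the line. For $(2,1,5)$, the first row vanishes on the line, and we take a zero of the Pfaffian of the other four rows and columns.
\end{proof}

\begin{lem}\label{five}
If $M(E,F)$ is nonempty of codimension at most $1$ and $h^1(V)>0$, then either
\begin{enumerate}
\item $g=3$, $E=(1,2,2,2)$ and $F=(2,2,3,3,4)$, or
\item $g=4$, $E=(1,2,2,3)$ and $F=(2,3,3,4,4)$.
\end{enumerate}
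Both strata have codimension $1$.
\end{lem}
\begin{proof}
Only the thirteen $w_{ijl}$ with $i+j+l\leq7$ can be positive. We bound each of them by raising one index until the sum is $8$ and applying \eqref{ineq5}. For example, $w_{112}=w_{125}+f_{15}\leq f_{15}$. This gives seven single bounds,
\begin{gather*}
w_{112}\leq f_{15},\quad w_{412}\leq f_{23},\quad w_{313}\leq e_{34},\quad w_{214}\leq e_{23},\\
w_{223}\leq f_{34},\quad w_{115}\leq f_{12},\quad w_{124}\leq f_{45},
\end{gather*}
and two zigzags,
\begin{gather}
e_{24}\geq w_{213}\leq f_{35}\geq w_{123}\leq f_{24}\geq w_{312}\leq f_{13}\geq w_{114}\leq e_{13},\label{zig}\\
f_{25}\geq w_{212}\leq f_{14}\geq w_{113}\leq e_{14}.\label{zag}
\end{gather}
Each of the thirteen numbers occurs once, and no difference $e_{ij}$ or $f_{ij}$ occurs twice.

Let $m$ be the largest of the five differences in \eqref{zig}. The largest difference in \eqref{zag} is at least $m$. In each zigzag, set aside one largest difference, and match each $w$ with its neighbor on the side away from that difference. In the formula of Lemma \ref{codim}, every term of $h^1(V)$ is now bounded by its own positive term, and the two terms set aside are left over. Hence $\codim M(E,F)\geq2h(m)$. It follows that $m\leq1$, that is,
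\begin{equation}\label{small}
e_{13},\ e_{24},\ f_{13},\ f_{24},\ f_{35}\leq1.
\end{equation}

Since $h^1(V)>0$, we have $2\leq w_{112}=w_{125}+f_{13}+f_{35}$. This forces $w_{125}=0$ and $f_{13}=f_{35}=1$. Then
\[0\geq w_{134}=f_{45}-f_{23}=f_{35}-f_{24}\geq0,\]
so $w_{134}=0$ and $f_{23}=f_{45}$. Using $\deg F=2d$, we also get $f_1-2e_1=w_{125}+w_{134}=0$. Writing $n=e_1$, we conclude that
\[F=(2n,2n,2n+1,2n+1,2n+2)\qquad\text{or}\qquad F=(2n,2n+1,2n+1,2n+2,2n+2).\]
Accordingly $d=5n+2$ or $d=5n+3$. On the other hand, \eqref{small} bounds $E$ termwise by $(n,n+1,n+1,n+2)$, so $d\leq4n+4$. Three cases remain, and in each of them \eqref{small} determines $E$. Lemma \ref{codim} gives their codimensions:
\[\begin{array}{c|c|c|c}
g&E&F&\codim M(E,F)\\\hline
3&(1,2,2,2)&(2,2,3,3,4)&0+2-1=1\\
4&(1,2,2,3)&(2,3,3,4,4)&1+2-2=1\\
8&(2,3,3,4)&(4,4,5,5,6)&1+2-1=2
\end{array}\]
The hypothesis excludes the last row.
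\end{proof}

\begin{rem}
Lemma 6.1 of the arXiv version of \cite{CL} asserts that the complement of $\Hp'$ contains no divisor for $g\neq3$. Genus $4$ is a further exception. Projecting a plane quintic with two nodes from a general point gives a cover with $e_1=1$, and such covers form a divisor by the proof of Lemma \ref{theta}. For all of them \eqref{ineq5} gives $f_1\leq2$, hence $f_1+f_2\leq5$ and $w_{112}\geq2$. The statement of the theorem is unaffected.
\end{rem}

\subsection{Genus $3$}

\begin{lem}\label{hyp}
The closure of the stratum in Lemma \ref{five}(1) has class $9\lambda$.
\end{lem}
\begin{proof}
We recall the classical computation of the hyperelliptic divisor in $\M_3$. By \eqref{mumford}, the determinant of $\Sym^2f_*\omega_f\to f_*\omega_f^{\otimes2}$ is a section of a line bundle of class $13\lambda-4\lambda=9\lambda$. It vanishes exactly on this irreducible divisor. The vanishing is simple: on the family $\{y^2=G(x),\ Q(x)=ty\}\subset\pp(1,1,1,2)$, with $G$ a general quartic and $Q$ a smooth conic, the determinant is a unit times $t$.

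A line bundle of degree $5$ on a genus $3$ curve is nonspecial. So $\Hd$ is open in a $\pp^5$-fibration over the universal Picard variety, and $\Hd\to\M_3$ is smooth with irreducible fibers. The preimage of the hyperelliptic divisor is therefore a prime divisor of class $9\lambda$.

It remains to see that this preimage contains the stratum. On the stratum, $E(-2)=\O(-1)\oplus\O^{\oplus3}$, so $H^0((\Sym^2E)(-4))=\Sym^2H^0(\omega_C)$. By \eqref{Fseq}, the kernel of $\Sym^2H^0(\omega_C)\to H^0(\omega_C^{\otimes2})$ is $H^0(F(-4))$, which is nonzero. Hence $C$ is hyperelliptic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{five}, a component of $\Hd\smallsetminus\Hp'$ of codimension less than $2$ is one of two divisors, in genus $3$ or genus $4$. Their classes lie in $R$, by Lemmas \ref{hyp} and \ref{theta} respectively. Apply Proposition \ref{reduce}.
\end{proof}

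\subsection{Generating line bundles}
The proof also recovers the generators found in \cite{CL}. In both degrees we have shown that $\Pic(\Hd)=\zz a\oplus\langle\lambda\rangle$. Let $\epsilon=1$ if $d$ is even and $\epsilon=2$ if $d$ is odd. The line bundle
\[\mathscr L=\pi_*\big((\det E)^{\otimes\epsilon}\otimes\omega_\pi^{\otimes\epsilon d/2}\big)\]
on $\Hp$ pulls back to $\epsilon a$. For odd $d$, the class $a$ itself does not descend to $\Hp$. Indeed, by the argument of Lemma \ref{inj}, its only descent to $[\Hd/\SL_2]$ is $\pi_*((\det E)(-d))$, and $-1\in\SL_2$ acts on this line bundle by $(-1)^d$. So $\Pic(\Hp)$ is generated by $\mathscr L$ and $\det f_*\omega_f$.

\end{document}
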